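\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\hull}{hull}

\title{The Geodesic Edge Center of a Simple Polygon\\ by a One-Sided Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{geodesic edge center} of a simple polygon is a point whose farthest edge, measured by shortest paths inside the polygon, is as close as possible. Lubiw and Naredla [Symposium on Computational Geometry, 2023] showed that one can be found in deterministic linear time. We give a short proof of their theorem, for any subset of the edges and with no general position assumption.

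We cut the polygon at a balanced diagonal and recurse on the side containing the center, ignoring the other side entirely. At most three edges determine the answer to the subproblem, and the true center lies in the geodesic convex hull of these edges and the diagonal. A constant number of optimization problems in the Euclidean plane then locate it. No matrix searching, separators or Voronoi diagrams are needed.
\end{abstract}

\section{Introduction}

Sylvester's problem asks for the point of the plane whose largest distance to $n$ given points is least. We study the version in which the sites are edges of a simple polygon $P$ and all travel takes place inside $P$. For a point $x\in P$ and an edge $e$, let $d(x,e)$ be the length of the shortest path in $P$ from $x$ to $e$. For a nonempty set $S$ of edges, the \defn{geodesic radius} of $x$ is $r_S(x):=\max\{d(x,e):e\in S\}$, and a \defn{center} of $S$ is a point of $P$ minimizing $r_S$. A \defn{geodesic edge center} is a center of the set of all edges.

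\begin{theorem}\label{thm:main}
Given a simple polygon $P$ with $n$ vertices and a nonempty set $S$ of its edges, a center of $S$ can be found deterministically in $O(n)$ time.
\end{theorem}

For the set of all edges this is the main result of Lubiw and Naredla~\cite{LN23}. Our contribution is a simpler algorithm and proof. The only polygon algorithms that we import are triangulation and shortest path trees, on which the earlier proof also relies. As usual for center problems, we use a real RAM that solves algebraic problems of constant size in constant time.

\paragraph{Background on Geodesic Centers.}
Megiddo~\cite{Meg} solved Sylvester's problem in linear time. When the sites are the vertices of a polygon, Pollack, Sharir and Rote~\cite{PSR} found the geodesic center in $O(n\log n)$ time, and Ahn et al.~\cite{Ahn} reduced this to $O(n)$. For edges, Lubiw and Naredla first obtained $O(n\log n)$~\cite{LN21} and then $O(n)$~\cite{LN23}, correcting parts of~\cite{Ahn} along the way. We know of no other proof of the linear bound for edges. In related recent work, Brewer and Wang~\cite{BW} find the center of $m$ points in $O(m\log m+m\log^2n)$ time after linear preprocessing of the polygon.

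\section{Overview of the Algorithm}

We first describe the earlier approach and then explain where ours departs from it.

Pollack et al.~\cite{PSR} introduced the \emph{chord oracle}, which decides in linear time which side of a chord contains the center. Binary search with this oracle costs $O(n\log n)$, because the sites outside the current search region still have to be examined. The linear-time algorithms~\cite{Ahn,LN23} therefore begin by describing the radius function on all of $P$ with a \emph{coarse cover} of $O(n)$ triangles. In~\cite{LN23} this takes a theory of separators, an extension of the matrix search of Hershberger and Suri~\cite{HS}, hourglasses, and the farthest-edge Voronoi diagram on the boundary. The cover is then pruned using $\epsilon$-nets for a range space of chords, followed by a second prune-and-search stage.

We avoid all of these steps by dropping the sites on the far side of the chord. This changes the center, but the wrong answer tells us enough to recover the right one in linear time. Each level of the recursion has two phases.

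\paragraph{Phase I: Trapping the Center (Section~\ref{sec:one}).}
Apply the chord oracle to a balanced diagonal, and recursively find a center of the edges on the chosen side. We show that every center of $S$ lies in the geodesic convex hull of the diagonal and at most three edges that determine the recursive answer. This is the main new idea.

\paragraph{Phase II: Finding the Center (Section~\ref{sec:two}).}
On the hull of a few points, the radius function can be read from their shortest path trees. For a chord this goes back to Pollack et al. We turn each bend in the trees into a convex constraint on the whole plane, so that a standard Euclidean algorithm applies. This gives $O(1)$ candidates, and we return the best. The same constraints provide the chord oracle.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and Definitions.}
Let $s$ be a point or an edge of the closed polygon $P$. We write $\pi(x,s)$ for the shortest path, or \defn{geodesic}, from $x$ to $s$, with length $d(x,s)$ and terminal point $t(x,s)$. If the length is positive, $\dir(x,s)$ is the unit vector in which the path starts. Euclidean distance is $d_2$. We put $r:=r_S$ and $R:=\min r$. An edge $e\in S$ with $d(x,e)=r(x)$ is a \defn{farthest edge} from $x$, and then $\pi(x,e)$ is a \defn{farthest path} and $\dir(x,e)$ a \defn{farthest direction}. A set is \defn{geodesically convex} if it contains the geodesic between any two of its points, and $\hull(Z)$ is the smallest such set containing $Z$.

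The \defn{directions at $x$} are the unit vectors along which $x$ can move within $P$. At an interior point they form a circle. At a boundary point they form an arc, which we identify with an interval $[0,\alpha]$, $\alpha<2\pi$, starting from either end. Angles there are measured along this arc, so they may exceed $\pi$.

A set of directions at $x$ is \defn{narrow} if it lies in an arc of directions of length less than $\pi$, and \defn{wide} otherwise. To test a finite set, insert its elements one at a time and maintain the shortest arc containing them. At the first failure, the ends of the arc and the new element form a wide subset of size at most three.

\paragraph{Properties of Geodesics.}
We use four standard facts. The first two hold because $P$, being glued from triangles in a tree pattern, is a CAT(0) space~\cite[Chapters II.1--II.3, II.11]{BH}; see also Appendix~\ref{app:deriv}. For the third see~\cite{PSR,Tou}. The fourth holds in any closed disk.

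\begin{description}
\item[(F1) Convexity.] The path $\pi(x,s)$ is unique, varies continuously with $x$, and bends only at reflex vertices, with an angle greater than $\pi$. The function $d(\cdot,s)$ is $1$-Lipschitz and convex along geodesics, and hence so is $r$. If $d(x,s)>0$, the derivative of $d(\cdot,s)$ at $x$ in a direction at angle $\theta$ from $\dir(x,s)$ is $-\cos\min(\theta,\pi)$. In particular, $\pi(p,s)$ passes through $x\ne p$ exactly when $\dir(x,p)$ and $\dir(x,s)$ make an angle of at least $\pi$.

\item[(F2) Projection.] Let $C$ be nonempty, closed and geodesically convex, and let $x\notin C$. There is a unique nearest point $y\in C$, the \defn{projection} of $x$, and it is also nearest to every point of $\pi(x,y)$. For $q\in C\setminus\{y\}$, the angle between $\dir(y,x)$ and $\dir(y,q)$ is at least $\pi/2$, and $d(y,q)<d(x,q)$. Hence $d(y,s)<d(x,s)$ whenever $\pi(x,s)$ meets $C$.

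\item[(F3) Triangles.] The hull of at most three points, a \defn{geodesic triangle}, is bounded by the geodesics between them. Either it is a single geodesic, or it consists of a closed \defn{core} with a possibly trivial path attached at each corner. The core is a simple polygon with three convex corners joined by three reflex geodesics, its \defn{sides}, and it is the hull of its corners. By the angle sum formula, each side turns through less than $\pi$.

\item[(F4) Crossing.] If $a,b,a',b'$ occur in this cyclic order on $\partial P$, with consecutive points allowed to coincide, then every curve in $P$ from $a$ to $a'$ meets every curve in $P$ from $b$ to $b'$.
\end{description}

\begin{lemma}\label{lem:hull}
Let $Z\subset P$ be finite and nonempty, and let $x\in P$.
\begin{enumerate}
\item[(a)] $x\in\hull(Z)$ if and only if $x\in Z$ or the directions from $x$ to $Z$ are wide. Thus $\hull(Z)$ is the union of the geodesic triangles spanned by $Z$.
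\item[(b)] If $x\in\partial P$, an interval that contains the directions from $x$ to $Z\setminus\{x\}$ also contains those to $\hull(Z)\setminus\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\notin\pi(y,y')$, then near $x$ the triangle $\hull\{x,y,y'\}$ is a wedge of angle in $[0,\pi)$ between $\dir(x,y)$ and $\dir(x,y')$. This wedge contains the direction from $x$ to every point of $\pi(y,y')$. So the set $\{y\ne x:\dir(x,y)\in J\}$ is geodesically convex when $J$ is a narrow arc, which gives ``only if'' in (a). When $x\in\partial P$ and $J$ is any interval, the same set together with $x$ is geodesically convex, which gives (b).

Conversely, suppose the directions to $Z$ are wide, and choose at most three points of $Z$ with wide directions. Their triangle contains $x$. Otherwise, by (F1) and (F2), these directions would all make acute angles with the direction from $x$ to its projection on the triangle.
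\end{proof}

\paragraph{Shortest Paths to Edges.}
A simple polygon can be triangulated in $O(n)$ time~\cite{Cha}; see~\cite{DI} for a recent simplification. Given a triangulation and a point $p\in P$, the algorithm of Guibas et al.~\cite{GHLST} computes in $O(n)$ time the tree of geodesics from $p$ to the vertices. It also partitions $\partial P$ into $O(n)$ segments, on each of which $d(p,y)=d(p,v)+d_2(v,y)$ for a fixed node $v$ of the tree. Minimizing over each segment gives the tree $T_p$ of all paths $\pi(p,e)$, $e\in S$. So $T_p$, $r(p)$ and the farthest directions at $p$ take $O(n)$ time to compute.

\paragraph{Testing a Point.}
Let $c$ be a center of $S$. If $R>0$, a \defn{basis} for $c$ is a set $B$ of at most three farthest edges from $c$ such that $c$ is also a center of $B$. If $R=0$, then $|S|\le2$ and the basis is defined to be $S$. The following test comes from~\cite{PSR,LN21}.

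\begin{lemma}\label{lem:test}
A point $x$ with $r(x)>0$ is a center if and only if its farthest directions are wide. In $O(n)$ time we can find either a basis for $x$ or a direction at $x$ in which $r$ strictly decreases.
\end{lemma}

\begin{proof}
If the farthest directions lie in an arc shorter than $\pi$, then $r$ decreases along its bisector by (F1). Otherwise choose a set $B$ of at most three farthest edges with wide directions. Every geodesic from $x$ starts at an angle of at least $\pi/2$ from one of these directions. By (F1), the distance to that edge never decreases along the geodesic. So $x$ is a center of both $B$ and $S$.
\end{proof}

\subsection{Chord Oracles and Convex Constraints}

A \defn{constraint} is a pair $(W,\omega)$, where $W\subset\mathbb R^2$ is a segment or a closed convex wedge and $\omega\ge0$ is a weight. A pair $(\rho,x)\in[0,\infty)\times\mathbb R^2$ \defn{satisfies} it if
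\[
d_2(x,W)\le\max(0,\rho-\omega).
\]
For fixed $\rho$ this confines $x$ to a convex set, and the set grows with $\rho$. Minimizing $\rho$ is therefore a quasiconvex program~\cite{ABE}. The next lemma is an instance of the derandomization of Clarkson's algorithm~\cite{Cla,CM,Chan} and does not involve $P$. Appendix~\ref{app:program} gives a short proof.

\begin{lemma}\label{lem:program}
Given $m$ constraints and a segment or rectangle $D$, the lexicographically smallest $(\rho,x)\in[0,\infty)\times D$ that satisfies them all can be found deterministically in $O(m)$ time.
\end{lemma}

We obtain constraints from shortest paths. Let $p\in P$ and $e\in S$, and let $o\ne p$ be a vertex of $P$. Put $\phi_p:=\dir(o,p)$. Put $\psi:=\dir(o,e)$ if $o\notin e$, and let $\psi$ point along $e$ if $o$ is an endpoint of $e$. We call $(p,o,e)$ a \defn{turn} if the angle between $\psi$ and $\phi_p$ exceeds $\pi$. By (F1), $o$ is then a bend or the terminal point of $\pi(p,e)$. Number the directions at $o$ so that $\psi<\phi_p$. The \defn{range} of the turn is $I:=[\psi+\pi,\phi_p]$, an arc shorter than $\pi$. Its constraint is
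\[
W:=\{y\in\mathbb R^2:\langle y-o,\phi\rangle\le0\text{ for all }\phi\in I\},\qquad \omega:=d(o,e).
\]
Thus $W$ consists of the points that lie ahead of $o$ with respect to both the incoming direction and $\psi$.

\begin{definition}
For a finite set $Y\subset P$, the \defn{constraints of $Y$} are $(e,0)$ for each $e\in S$, together with the constraints of all turns $(p,o,e)$ with $p\in Y$. For $x\in\mathbb R^2$, let $g_Y(x)$ be the least $\rho\ge0$ such that $(\rho,x)$ satisfies them all. Equivalently, $g_Y(x)$ is the maximum of $\omega+d_2(x,W)$ over the constraints with $x\notin W$, or $0$ if there are none.
\end{definition}

Turns that continue along the same edge of $T_p$ have the same wedge, so only the largest of their weights matters. A bottom-up pass through $T_p$ finds these weights. Each path has at most one further turn, at its terminal point. Hence, when $|Y|=O(1)$, we can list $O(n)$ constraints defining $g_Y$ and minimize it over $D$ in $O(n)$ time.

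To compare $g_Y$ with $r$, we need to know when a tangent plane of $d(\cdot,e)$ is a lower bound.

\begin{lemma}\label{lem:tangent}
Let $z\in P\setminus e$, $\theta:=\dir(z,e)$, and $L(y):=d(z,e)-\langle y-z,\theta\rangle$. If $x\in P\setminus\{z\}$ and $\dir(z,x)\ne\theta$, then $L(x)\le d(x,e)$.
\end{lemma}

\begin{proof}
The function $L$ is affine with a gradient of length one. By (F1), $L(y)\le d(y,e)$ for every point $y$ visible from $z$. Follow $\pi(x,e)$ and then walk along $e$ from $t(x,e)$ to $t(z,e)$. Along this curve $\dir(z,\cdot)$ changes from $\dir(z,x)$ to $\theta$. But it is locally constant at points not visible from $z$, since the first bend of the geodesic from $z$ persists under small motions. So the curve has a first visible point $y$, and by continuity $\dir(z,y)=\dir(z,x)$. In particular $y\ne t(z,e)$.

If $y\in\pi(x,e)$, then $L(x)\le d_2(x,y)+L(y)\le d(x,y)+d(y,e)=d(x,e)$. Otherwise $y$ lies on $e$ strictly between the two terminal points, and $L(y)\le0\le L(t(z,e))$. As $L$ is affine, $L(t(x,e))\le0$, so $L(x)\le d_2(x,t(x,e))\le d(x,e)$.
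\end{proof}

Call a path \defn{monotone} if the directions of its segments lie in one closed quadrant.

\begin{lemma}\label{lem:constraints}
Let $Y\subset P$ be finite and let $x\in P$.
\begin{enumerate}
\item[(a)] Suppose $x\in\hull(Y)$. Let $e\in S$ with $x\notin e$, and let $xo$ be the first maximal segment of $\pi(x,e)$. Then $Y$ has a constraint $(W,d(o,e))$ such that $o$ is the point of $W$ nearest to $x$ in the plane. Consequently $g_Y(x)\ge r(x)$.
\item[(b)] If $\pi(p,x)$ is monotone for every $p\in Y$, then $g_Y(x)\le r(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $o$ is the point of $e$ nearest to $x$ in the plane, use $(e,0)$. This covers the case where $o$ is interior to $e$, and the case where $o$ is an endpoint and the angle between $e$ and $ox$ is at most $\pi$. In all other cases $(x,o,e)$ is a turn, so we may write $\phi:=\dir(o,x)>\psi+\pi$. By Lemma~\ref{lem:hull}(b), some $p\in Y\setminus\{o\}$ has $\phi_p\ge\phi$. Then $(p,o,e)$ is a turn whose range contains $\phi$, so $o$ is the point of its wedge nearest to $x$.

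(b) The constraints $(e,0)$ contribute $d_2(x,e)\le d(x,e)$. Consider the constraint $(W,\omega)$ of a turn $(p,o,e)$, with $x\notin W$. Since $I$ is the set of outer unit normals of $W$, some $\phi\in I$ has
\[
d_2(x,W)=\langle x-o,\phi\rangle>0 .
\]
Let $z:=o+\varepsilon\phi$ for a small $\varepsilon>0$. Since $\phi\ge\psi+\pi$, the path $\pi(z,e)$ begins with $zo$. So the function $L$ of Lemma~\ref{lem:tangent} has $L(x)=\omega+d_2(x,W)$. That lemma gives $L(x)\le r(x)$, as required, unless $\pi(z,x)$ also begins with $zo$.

Suppose it does. Then $\chi:=\dir(o,x)$ makes an angle of at least $\pi$ with $\phi$. As $\phi\ge\pi$ and $\chi<2\pi$, this means $\chi\le\phi-\pi\le\phi_p-\pi$. Hence $\pi(p,x)$ passes through $o$, arriving in direction $\phi_p-\pi$ and leaving in direction $\chi$. The quadrant of this monotone path contains both directions, and so contains the direction $\phi-\pi$ between them. It also contains $x-o$. Therefore $\langle x-o,\phi\rangle\le0$, a contradiction.
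\end{proof}

We can now reprove the chord oracle of~\cite{PSR,LN21}.

\begin{lemma}\label{lem:oracle}
Suppose $R>0$, and let $K=ab$ be a diagonal of $P$. In $O(n)$ time we can find either a center, or one of the two closed subpolygons $P^+$ cut off by $K$ such that all centers lie in $P^+\setminus K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:constraints}, $g_{\{a,b\}}=r$ on $K$. Use Lemma~\ref{lem:program} to find a point $y$ minimizing $r$ on $K$, and apply Lemma~\ref{lem:test} to $y$. If $y$ is not a center, the set $\{x:r(x)<r(y)\}$ contains all centers, is geodesically convex, and avoids $K$. So it lies on one side of $K$, and the direction of decrease at $y$ points into that side.
\end{proof}

\section{Phase I: Trapping the Center in the Hull of Eight Vertices}\label{sec:one}

The key fact is that the hull of a basis intercepts a farthest path from \emph{every} point of the polygon. The proof starts from the exchange argument behind the ordering property of farthest sites~\cite{AFW,LN23}.

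\begin{lemma}\label{lem:key}
Let $B$ be a basis for a center $c$ of $S$, and let $H_B$ be the hull of the endpoints of the edges in $B$. Every $x\in P$ with $r(x)>0$ has a farthest path that contains a point of $H_B$ other than $x$.
\end{lemma}

\begin{proof}
If $R=0$, then $B=S$ and every farthest path ends in $H_B$. So let $R>0$. It suffices to prove, for all $x\in P$ and $u\in S$, that
\begin{equation}\label{eq:key}
\pi(x,u)\cap H_B=\emptyset\quad\Longrightarrow\quad d(x,u)\le r_B(x).
\end{equation}
Indeed, if a farthest path from $x$ avoids $H_B\setminus\{x\}$, apply~\eqref{eq:key} to points of this path tending to $x$. We get $r(x)\le r_B(x)$, so an edge of $B$ is also farthest from $x$, and the path to that edge will do.

Suppose that $x$ and $u$ violate~\eqref{eq:key}. We have $c\in H_B$, since otherwise its projection on $H_B$ would be closer to every edge of $B$. Hence $\pi(c,e)\subseteq H_B$ for every $e\in B$. Also, $\pi(c,u)$ avoids $\pi(x,e)$ for every $e\in B$. For if they met, exchanging their ends would give
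\[
d(x,u)+d(c,e)\le d(x,e)+d(c,u)\le d(x,e)+d(c,e),
\]
and so $d(x,u)\le r_B(x)$.

We next choose disjoint curves $\alpha$ from $x$ to a point $x'\in\partial P$ and $\beta$ from $c$ to a point $c'\in\partial P$. If $\pi(x,u)$ and $\pi(c,u)$ are disjoint, take these. Otherwise they merge at a point $o$ and coincide from there on. The point $o$ lies neither in $H_B$ nor on any $\pi(x,e)$ with $e\in B$, so in particular $o\ne c,x$. The two paths reach $o$ from different directions, so $o$ is a vertex of $P$: elsewhere a shortest path to $u$ goes straight on, or ends at a right angle to $u$. Stop both paths just before $o$, and bend them apart to end on the two edges at $o$. In either case $\alpha$ avoids $H_B$, $\beta$ avoids every $\pi(x,e)$ with $e\in B$, and $x'$ and $c'$ are joined by a boundary arc whose interior avoids the edges of $B$.

Walk along this arc from $x'$ to $c'$ and continue around $\partial P$. Let $e_1$ be the first edge of $B$ encountered, and put $C:=\pi(x,e_1)$. For any other $e\in B$, the points $x',c',t(x,e_1),t(c,e)$ occur in this order. By (F4), the curve $\alpha\cup C$ meets the curve $\beta\cup\pi(c,e)$. Three of the four possible intersections have been excluded, so $\pi(c,e)$ meets $C$.

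Since $c\in\beta$, we have $c\notin C$. Let $y$ be the projection of $c$ on $C$. By (F2), $d(y,e)<R$ for all $e\in B\setminus\{e_1\}$. If $y\in e_1$, then $r_B(y)<R$. If not, the angle between $\dir(y,c)$ and $\dir(y,e_1)$ is at least $\pi/2$, so $d(y,e_1)\le d(c,e_1)=R$ by (F1). Moving $y$ slightly towards $e_1$ then makes $r_B$ smaller than $R$. Both cases contradict the fact that $c$ is a center of $B$.
\end{proof}

Now suppose that $R>0$ and that the chord oracle for $K$ returns $P^+$. Let $S^+$ consist of the edges of $S$ that are edges of $P^+$. This set is nonempty, since otherwise projecting a center on $K$ would improve it. As $P^+$ is geodesically convex, its geodesics and hulls agree with those of $P$. Recursively find a center of $S^+$ \emph{in the polygon $P^+$}, and compute a basis $B$ for it there. Define
\[
Z:=\{\text{endpoints of $K$ and of the edges in $B$}\},\qquad H:=\hull(Z)\subseteq P^+ .
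\]
Note that $|Z|\le8$. From here on, centers and farthest paths again refer to all of $S$.

\begin{lemma}\label{lem:trap}
Every $x\in P^+\setminus K$ has a farthest path that contains a point of $H$ other than $x$. Every center of $S$ lies in $H$.
\end{lemma}

\begin{proof}
If a farthest edge from $x$ lies outside $S^+$, the path to it meets $K$. Otherwise apply Lemma~\ref{lem:key} to $S^+$ in $P^+$. This proves the first claim.

Suppose a center $c$ lies outside $H$. Let $y$ be its projection on $H$, and let $x$ be an interior point of $\pi(y,c)$. Then $x\in P^+\setminus H$, so some farthest path $\pi(x,u)$ meets $H$, and $d(y,u)<d(x,u)$ by (F2). Convexity along $\pi(y,c)$ gives $d(c,u)>d(x,u)=r(x)\ge R$, which is impossible.
\end{proof}

\section{Phase II: Finding the Center in the Hull}\label{sec:two}

Fix a center $c$. By Lemmas~\ref{lem:trap} and~\ref{lem:hull}(a), it lies in one of the $O(1)$ geodesic triangles spanned by $Z$. We distinguish whether or not it lies in the core of such a triangle.

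\subsection{A Center Outside the Cores}

Here the center behaves as it does in a tree, where it is the midpoint of a longest path~\cite{Han}. The \defn{balance point} of $p,q\in P$ is the point of $\pi(p,q)$ at distance $\frac12\bigl(d(p,q)+r(p)-r(q)\bigr)$ from $p$. It exists because $r$ is $1$-Lipschitz, and it equals $p$ when $p=q$. The center $c$ is the balance point of $p$ and $q$ whenever
\begin{equation}\label{eq:balance}
c\in\pi(p,q),\qquad r(p)\ge d(p,c)+R,\qquad r(q)\ge d(q,c)+R,
\end{equation}
since the Lipschitz property forces equality in both inequalities.

\begin{lemma}\label{lem:tail}
If $c$ lies in no core, then it is the balance point of two, possibly equal, points of $Z$.
\end{lemma}

\begin{proof}
Assume $c\notin Z$. Then $c$ is interior to $\pi(p,q)$ for some $p,q\in Z$, and near $c$ the set $H$ is a finite union of segments leaving $c$. Any two of them make an angle of at least $\pi$, or $H$ would contain a triangle between them. So there are only two, and $H$ agrees with $\pi(p,q)$ near $c$.

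Take $x\ne c$ on $\pi(c,p)$, close to $c$. By Lemma~\ref{lem:trap} and the convexity of $H$, some farthest path $\pi(x,u)$ starts along $\pi(p,q)$. It cannot start away from $c$, since then $d(c,u)=d(c,x)+r(x)>R$ by (F1). So it starts towards $c$, and $r(p)\ge d(p,u)=d(p,x)+r(x)$. Letting $x$ tend to $c$, and arguing likewise for $q$, gives~\eqref{eq:balance}.
\end{proof}

\subsection{A Center in a Core}

Each side of a core turns in one sense through less than $\pi$, so cutting it at no more than two vertices divides it into monotone paths. The \defn{marks} are these cut vertices, the corners of all cores, and the points of $Z$. There are $O(1)$ marks. They can be found in $O(n)$ time by walking along the geodesics between points of $Z$.

\begin{lemma}\label{lem:marks}
If $c$ lies in a core, there is a set $Y$ of at most three marks such that $c\in\hull(Y)$ and $\pi(p,c)$ is monotone for every $p\in Y$.
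\end{lemma}

\begin{proof}
Let $q$ be a corner of the core. The path $\pi(q,c)$ stays in the core, so it can bend only at reflex vertices of the sides. It cannot bend on the side opposite $q$. If it did, continuing from the bend along that side would give, by (F1), a second geodesic from $q$ to another corner.

Let $v$ be the last bend of $\pi(q,c)$, or $v:=q$ if there is none. By uniqueness, $\pi(q,v)$ is part of a side. Let $p$ be the last mark on $\pi(q,v)$. If $p=v$, then $\pi(p,c)$ is straight. Otherwise $\pi(p,v)$ and the next segment of the side belong to one monotone piece. The direction of $vc$ lies between the directions of the two segments of the side at $v$, so $\pi(p,c)$ is monotone.

Let $Y$ consist of the marks $p$ obtained from the three corners. Either $c\in Y$, or the directions from $c$ to $Y$ are the directions from $c$ to the corners. In both cases $c\in\hull(Y)$ by Lemma~\ref{lem:hull}(a).
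\end{proof}

We now show that $g_Y$ can be minimized without regard to the polygon. Fix a rectangle $D\supseteq P$.

\begin{lemma}\label{lem:core}
Let $Y$ be as in Lemma~\ref{lem:marks}, and suppose $c$ is not the balance point of two, possibly equal, points of $Y$. Then the minimizers of $g_Y$ over $D$ form a point or segment $M$ containing $c$, and every point of $M\cap\hull(Y)$ is a center.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:constraints}, $g_Y(c)=R$ and $g_Y\ge r$ on $\hull(Y)$. So it suffices to show that the compact convex set $M:=\{x\in D:g_Y(x)\le R\}$ has no interior point and no point with $g_Y(x)<R$.

Let $u$ be a farthest edge from $c$, and let $co$ be the first maximal segment of $\pi(c,u)$, of length $\ell$. Lemma~\ref{lem:constraints}(a) gives a constraint $(W,R-\ell)$ such that $o$ is the point of $W$ nearest to $c$. Thus $W$ lies beyond the line through $o$ perpendicular to $co$, and every $x\in M$ satisfies
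\[
\ell-\langle x-c,\dir(c,u)\rangle\ \le\ d_2(x,W)\ \le\ \max(0,\,g_Y(x)-R+\ell)\ \le\ \ell .
\]
Suppose some $x\in M$ is interior to $M$ or has $g_Y(x)<R$. Then
\begin{equation}\label{eq:strict}
\langle x-c,\psi\rangle>0\quad\text{for every farthest direction $\psi$ at $c$.}
\end{equation}
These directions are wide by Lemma~\ref{lem:test}, yet they lie in an open half-plane. This is possible only if $c$ is a reflex vertex with two farthest edges $u_1,u_2$ whose directions satisfy $\psi_2>\psi_1+\pi$.

By hypothesis $c\notin Y$. So Lemma~\ref{lem:hull}(a) gives $p,q\in Y$ whose directions from $c$ satisfy $\phi_q\ge\phi_p+\pi$, and hence $c\in\pi(p,q)$. If $\phi_q\ge\psi_2$, then $(q,c,u_1)$ is a turn of weight $R$ whose range contains $\psi_2$. Its wedge contains $M$, so $\langle x-c,\psi_2\rangle\le0$, contrary to~\eqref{eq:strict}. Hence $\phi_q<\psi_2$, and symmetrically $\phi_p>\psi_1$. Now $\psi_2-\phi_p>\pi$ and $\phi_q-\psi_1>\pi$, so $\pi(p,u_2)$ and $\pi(q,u_1)$ both pass through $c$. This gives~\eqref{eq:balance}, contrary to the hypothesis.
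\end{proof}

\subsection{The Complete Algorithm}

Triangulate $P$ once, and call the following routine.

\medskip
\noindent\texttt{Center}$(P,S)$
\begin{enumerate}
\item If the edges of $S$ have a common point, return it. If $P$ is a triangle, solve the problem directly in constant time.
\item Choose a diagonal $K$ of the triangulation that splits the triangles as evenly as possible, and apply the chord oracle. If it finds a center, return it.
\item Call \texttt{Center}$(P^+,S^+)$ and find a basis for the result. Compute $Z$ and the marks.
\item Form the following candidates.
\begin{enumerate}
\item For every two marks, possibly equal, take their balance point.
\item For every nonempty set $Y$ of at most three marks, find the lexicographically first and last minimizers $x_1,x_2$ of $g_Y$ over $D$. Take $x_1$ if it lies in $P$. Also take one point where the segment $x_1x_2$ meets the boundary of $\hull(Y)$, if there is one.
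\end{enumerate}
\item Return a candidate with the smallest value of $r_S$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} By induction, the call in Step~3 returns a center of $S^+$ in $P^+$. If Step~4(a) misses the center $c$, then $c$ lies in a core by Lemma~\ref{lem:tail}, and Lemmas~\ref{lem:marks} and~\ref{lem:core} apply to some $Y$. For this $Y$, the segment $x_1x_2$ is $M$ and contains $c\in\hull(Y)$. So either $x_1\in\hull(Y)$ or the segment meets the boundary of $\hull(Y)$. In both cases Step~4(b) produces a point of $M\cap\hull(Y)$, which is a center.

\emph{Runtime.} Suppose $P$ has $k\ge2$ triangles. The dual tree has degree at most three, so cutting off the largest branch at its centroid leaves at most $(2k+1)/3\le5k/6$ triangles on each side. Apart from the recursive call, the routine computes $O(1)$ shortest path trees, scans each $O(1)$ times, and applies Lemma~\ref{lem:program} $O(1)$ times, negating the coordinates to obtain $x_2$. All of this takes $O(k)$ time. Thus $T(k)\le T(5k/6)+O(k)$, and the total time is $O(n)$.
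\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ahn} H.-K. Ahn, L. Barba, P. Bose, J.-L. De Carufel, M. Korman, and E. Oh. A linear-time algorithm for the geodesic center of a simple polygon. \emph{Discrete Comput. Geom.} 56:836--859, 2016.

\bibitem{ABE} N. Amenta, M. Bern, and D. Eppstein. Optimal point placement for mesh smoothing. \emph{J. Algorithms} 30:302--322, 1999.

\bibitem{AFW} B. Aronov, S. Fortune, and G. Wilfong. The furthest-site geodesic Voronoi diagram. \emph{Discrete Comput. Geom.} 9:217--255, 1993.

\bibitem{BW} B. W. Brewer and H. Wang. Implicit additively weighted geodesic Voronoi diagrams and applications. arXiv:2610.42075, 2026.

\bibitem{BH} M. R. Bridson and A. Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{Chan} T. M. Chan. Improved deterministic algorithms for linear programming in low dimensions. \emph{ACM Trans. Algorithms} 14(3), 2018.

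\bibitem{Cha} B. Chazelle. Triangulating a simple polygon in linear time. \emph{Discrete Comput. Geom.} 6:485--524, 1991.

\bibitem{CM} B. Chazelle and J. Matou\v{s}ek. On linear-time deterministic algorithms for optimization problems in fixed dimension. \emph{J. Algorithms} 21:579--597, 1996.

\bibitem{Cla} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42:488--499, 1995.

\bibitem{DI} J. Dallant and J. Iacono. Simple linear-time polygon triangulation. arXiv:2612.04591, 2026.

\bibitem{GHLST} L. Guibas, J. Hershberger, D. Leven, M. Sharir, and R. E. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. \emph{Algorithmica} 2:209--233, 1987.

\bibitem{Han} G. Y. Handler. Minimax location of a facility in an undirected tree graph. \emph{Transportation Science} 7:287--293, 1973.

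\bibitem{HS} J. Hershberger and S. Suri. Matrix searching with the shortest-path metric. \emph{SIAM J. Comput.} 26:1612--1634, 1997.

\bibitem{LN21} A. Lubiw and A. M. Naredla. The visibility center of a simple polygon. In \emph{Proc. ESA}, 2021. arXiv:2108.07366.

\bibitem{LN23} A. Lubiw and A. M. Naredla. The geodesic edge center of a simple polygon. In \emph{Proc. SoCG}, LIPIcs 258, 49:1--49:15, 2023. arXiv:2303.09702.

\bibitem{Mat} J. Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{Meg} N. Megiddo. Linear-time algorithms for linear programming in $\mathbb R^3$ and related problems. \emph{SIAM J. Comput.} 12:759--776, 1983.

\bibitem{PSR} R. Pollack, M. Sharir, and G. Rote. Computing the geodesic center of a simple polygon. \emph{Discrete Comput. Geom.} 4:611--626, 1989.

\bibitem{Tou} G. T. Toussaint. Computing geodesic properties inside a simple polygon. \emph{Revue d'Intelligence Artificielle} 3(2):9--42, 1989.

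\end{thebibliography}

\appendix

\section{Extra Material for Section~\ref{sec:prelim}, Preliminaries}

\subsection{Details on the Distance to an Edge}\label{app:deriv}

The derivative formula in (F1) is usually stated for the distance to a point. It extends to an edge $e\not\ni x$ as follows. Let $x_\tau:=x+\tau\delta$ for a direction $\delta$ at $x$, and let $t_\tau:=t(x_\tau,e)$. Let $\theta_\tau$ be the angle between $\delta$ and $\dir(x,t_\tau)$, capped at $\pi$. Convexity and the formula for points give
\[
d(x,e)-\tau\cos\theta_\tau\ \le\ d(x_\tau,t_\tau)=d(x_\tau,e)\ \le\ d(x_\tau,t_0)=d(x,e)-\tau\cos\theta_0+o(\tau).
\]
By continuity $\theta_\tau\to\theta_0$ as $\tau\to0$, so the derivative is $-\cos\theta_0$.

\subsection{Details on Solving the Planar Program}\label{app:program}

The algorithm is Clarkson's~\cite{Cla}, with Chan's construction of the sample~\cite{Chan}. The use of Helly's theorem follows~\cite{ABE}.

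\begin{proof}[Proof of Lemma~\ref{lem:program}]
The optimum $(\rho^*,x^*)$ exists by compactness. We claim that some set $G^*$ of at most six constraints has the same optimum. For each $\rho$ with $0\le\rho<\rho^*$, Helly's theorem gives at most three constraints that cannot be satisfied together in $D$. There are finitely many triples and feasibility is monotone in $\rho$, so one triple serves for all such $\rho$. For $\rho=\rho^*$, at most three more constraints exclude the convex set of points of $D$ that lexicographically precede $x^*$. This proves the claim.

Let $b$ be a large constant multiple of $100$. Solve instances with $m\le100b$ by brute force. Otherwise split the constraints into groups of size $b$, with fewer than $b$ left over. Each constraint is described by $O(1)$ polynomials of bounded degree in three variables. Hence only $O(b^3)$ subsets of a group occur as the set violated by some pair $(\rho,x)$~\cite[Section~6.2]{Mat}. A sample of $b/100$ independent random elements misses a given subset of size at least $b/100$ with probability at most $0.99^{b/100}$. So, for large $b$, some sample meets every violated set of at least that size, and exhaustive search finds one in constant time.

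Let $N$ consist of these samples and the leftover constraints. Then $|N|\le m/100+b$, and any pair that satisfies $N$ violates at most $m/100$ constraints. Solve $N$ recursively, add to $N$ all constraints violated by the solution, and repeat until none is violated. A solution that violates some constraint precedes $(\rho^*,x^*)$, so it violates a member of $G^*$ that is not yet in $N$. Hence there are at most seven rounds. Each recursive call has at most $7m/100+b\le0.08m$ constraints, so $T(m)\le7\,T(0.08m)+O(m)$, which gives $T(m)=O(m)$.
\end{proof}

\end{document}
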